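\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\fn}{\mathcal{F}_N}
\newcommand{\gm}{\mathcal{G}_M}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\AQ}{\mathbb{A}_{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Symmetry constants of convolved families]
{A short proof of the product rule for the symmetry constants
of convolved families of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\f$ and $\g$ be NT-good families of cuspidal representations of
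$\GL_n(\AQ)$ and $\GL_m(\AQ)$ whose Rankin--Selberg convolution is again
NT-good. Due\~nez and Miller showed that $\f\times\g$ has symmetry constant
$c_\f c_\g$ and rank zero. We give a short proof that evaluates no sum over
primes: on one range of large primes, convolving with $\g$ only inserts an
explicit factor into the prime sums of $\f$. The original argument uses
prime-by-prime estimates for the averages over both families. Ours needs them
for only one, and it accounts for the ramified primes. The original statement
leaves these estimates optional. We show by an unconditional example that it is
false without them: two families on $\GL_4$ with unitary symmetry can have a
convolution with symplectic symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}\ \\

Since the work of Montgomery \cite{Mon}, zeros of $L$-functions have been
modeled by eigenvalues of random matrices. High on the critical line, one model
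serves for all primitive $L$-functions \cite{RS}. Near the central point, Katz
and Sarnak \cite{KaSa} predicted that the model depends on the family, and is
unitary, symplectic or orthogonal. For a family $\f=\cup\fn$ with conductors of
size about $R_N$, the type is detected by the \emph{$1$-level density}
\[
D_{1,\f}(\phi)\ =\ \lim_{N\to\infty}\frac1{|\fn|}\sum_{f\in\fn}\sum_{\gamma}
\phi\left(\gamma\,\frac{\log R_N}{2\pi}\right),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,f)$. If the
Fourier transform $\hphi$ has small support, the three models give
$\hphi(0)-\frac c2\phi(0)$ with $c=0,1,-1$ respectively. The prediction has been
confirmed for many families under restrictions on the support; see for example
\cite{ILS,Rub,ShTe}.

After studying two convolved families in \cite{DM1}, Due\~nez and Miller
\cite{DM2} found the general rule that $c$ is multiplicative under
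Rankin--Selberg convolution. There is also an exposition in \cite{MMRTW}. Shin
and Templier \cite{ShTe}, and Sarnak, Shin and Templier \cite{SST}, later
interpreted $c$ as a Frobenius--Schur indicator. This makes the rule natural,
but it rests on equidistribution of the Satake parameters, which is more than
\cite{DM2} assumes. Our aim is a shorter proof of the rule in its original
setting.

\subsection{NT-good Families}\ \\

Let $\alpha_{f,j}(p)$ be the local parameters of $L(s,f)$, and let $Q_f$ be its
analytic conductor. Put
\[
b_f(p^\nu)\ =\ \sum_j\alpha_{f,j}(p)^\nu,\qquad
A_\f(p^\nu)\ =\ \frac1{|\fn|}\sum_{f\in\fn}b_f(p^\nu),
\]
\[
P_\nu(\phi)\ =\ \sum_p\frac{A_\f(p^\nu)}{p^{\nu/2}}\,\frac{\log p}{\log R_N}\,
\hphi\left(\nu\frac{\log p}{\log R_N}\right).
\]
Members of $\fn$ are counted with multiplicity, and the dependence on $N$ is
suppressed. The following is \cite[Definition~1.1]{DM2}.

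\begin{defi}[NT-good]\label{def:good}
A family $\f=\cup\fn$ of primitive automorphic $L$-functions of fixed degree is
\emph{NT-good} if, for some $\sigma>0$, the following hold as $N\to\infty$ for
all even Schwartz functions $\phi$ with $\supp\hphi\subset(-\sigma,\sigma)$.
\begin{enumerate}
\item \emph{Cardinality:} The multiplicities are bounded and $|\fn|\to\infty$.
\item \emph{Conductors:} $\log Q_f\sim\log R_N$ uniformly for $f\in\fn$, and
$\log R_N\asymp\log|\fn|$.
\item \emph{Primes and squares of primes:}
$P_1(\phi)\to-\frac12r_\f\,\phi(0)$ and $P_2(\phi)\to\frac14c_\f\,\phi(0)$.
Here $r_\f\ge0$ is the \emph{rank} and $c_\f\in\{-1,0,1\}$ is the
\emph{symmetry constant}.
\item \emph{Error terms:} $\sum_{\nu\ge3}P_\nu(\phi)\to0$.
\end{enumerate}
The \emph{family constant} is $(c_\f,\epsilon_\f,r_\f)$, where $\epsilon_\f$
records the distribution of the signs of the functional equations.
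\end{defi}

The definition in \cite{DM2} also gives a \emph{pointwise} form of
condition~(3): for some $\delta>0$ and $\mu\ge0$,
\begin{align}
A_\f(p)\ &=\ -r_\f/\sqrt p+O\big(|\fn|^{-\delta}p^\mu\big),\label{eq:P1}\\
A_\f(p^2)\ &=\ c_\f+O\big(|\fn|^{-\delta}p^\mu\big).\label{eq:P2}
\end{align}
We allow these estimates to fail at the primes dividing an integer $D_N\ge1$
with $\log D_N\ll\log|\fn|$, such as a common level.

\subsection{Main Results}\ \\

Throughout, $\f$ and $\g$ are families of unitary cuspidal representations of
$\GL_n(\AQ)$ and $\GL_m(\AQ)$ with trivial central character. The family
$\f\times\g$ consists of the convolutions $f\times g$ with
$(f,g)\in\fn\times\gm$, and its conductor parameter is $R_{N,M}$. As in
\cite{DM2}, calling $\f\times\g$ NT-good includes the assumption that each
$f\times g$ is automorphic, and is cuspidal unless $g\simeq\widetilde f$. We say
that $N$ and $M$ tend to infinity \emph{together} if $\log|\fn|\asymp\log|\gm|$.

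\begin{thm}[cf.\ {\cite[Theorem 1.3]{DM2}}]\label{thm:main}
Let $\f$, $\g$ and $\f\times\g$ be NT-good, with $N$ and $M$ tending to infinity
together. Suppose that each of \eqref{eq:P1} and \eqref{eq:P2} holds for at
least one of $\f$ and $\g$. Then
\[
c_{\f\times\g}\ =\ c_\f\cdot c_\g\qquad\text{and}\qquad r_{\f\times\g}\ =\ 0,
\]
so the family constant of $\f\times\g$ is
$(c_\f c_\g,\epsilon_{\f\times\g},0)$. The first equality requires only
\eqref{eq:P2}, and the second only \eqref{eq:P1}.
\end{thm}

\begin{rek}[The two proofs]
The proof in \cite[\S5.2]{DM2} expands the $1$-level density of $\f\times\g$ and
multiplies out the pointwise estimates for the two families. It then bounds six
cross terms, evaluates the main term by the Prime Number Theorem, and deals
separately with the higher prime powers and the imprimitive convolutions.

We keep its starting point, the identity $b_{f\times g}=b_fb_g$. The remaining
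work is avoided by two observations. First, since $\f\times\g$ is assumed to be
NT-good, its constants can be read off from a single range $x\le p\le x^2$, with
$x$ a small power of the conductor. Each $f$ ramifies at only $O(1)$ such
primes. Second, averaging over $\g$ alone turns the sums for $\f\times\g$ into
sums for $\f$, whose limits are given by hypothesis. No information on the
distribution of primes is used, and neither is GRH or the Ramanujan conjecture.
\end{rek}

The statement of \cite[Theorem 1.3]{DM2} does not mention the pointwise
estimates, but its proof uses them for both families. Some hypothesis of this
kind is needed.

\begin{thm}\label{thm:example}
There are NT-good families $\f=\cup\f_k$ and $\g=\cup\g_k$ on $\GL_4(\AQ)$, with
trivial central characters and $|\f_k|\asymp|\g_k|$, such that
$\f\times\g=\cup\,(\f_k\times\g_k)$ is NT-good and
\[
c_\f\ =\ c_\g\ =\ 0,\qquad c_{\f\times\g}\ =\ 1.
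\]
\end{thm}

The word ``together'' is not defined in \cite{DM2}. Our reading is the one that
the error terms there require, and it is satisfied in
\cite[Theorems 6.5 and 7.3]{DM2}. Under the standing assumptions of that paper,
however, the rates do not matter.

\begin{thm}\label{thm:grh}
Assume GRH and Langlands functoriality. Let $\f$, $\g$ and $\f\times\g$ be
NT-good, with $N,M\to\infty$ at arbitrary rates.
\begin{enumerate}
\item If $\f$ and $\g$ both satisfy \eqref{eq:P1} and \eqref{eq:P2}, then
$c_{\f\times\g}=c_\f c_\g$ and $r_{\f\times\g}=0$.
\item If $c_\f c_\g\ne0$, then $c_{\f\times\g}=c_\f c_\g$ without any pointwise
estimate.
\end{enumerate}
\end{thm}

\begin{rek}[What is not proved]
It is said in \cite[\S5.2]{DM2}, without details, that the rank can be treated
similarly using condition (3) in place of \eqref{eq:P1}. We prove this when one
family satisfies \eqref{eq:P1}. We also prove it in the one case worked out in
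\cite{DM2}, that of elliptic curves (Remark~\ref{rek:lower}). If nothing beyond
Definition~\ref{def:good} is known about either family, we have neither a proof
that $r_{\f\times\g}=0$ nor a counterexample.
\end{rek}

We collect standard facts in \S\ref{sec:review} and prove Theorem~\ref{thm:main}
in \S\ref{sec:proof}. Theorems \ref{thm:grh} and \ref{thm:example} are proved in
\S\ref{sec:grh} and \S\ref{sec:example}. These last two sections are independent
of each other and are not needed for Theorem~\ref{thm:main}.

\section{Number Theory Review}\label{sec:review}

By an automorphic representation $\pi$ we mean an isobaric sum of unitary
cuspidal representations. If $\pi$ has arithmetic conductor $q_\pi$ and gamma
factor $\prod_j\Gamma_{\mathbb R}(s+\mu_{\pi,j})$, we take
$Q_\pi=q_\pi\prod_j(1+|\mu_{\pi,j}|)$. We need two local facts.

First, if $\pi$ has degree at most $d$, then
$|\alpha_{\pi,j}(p)|\le p^{1/2-1/(d^2+1)}$ at every prime; see
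\cite[Appendix]{RS} and \cite[Proposition 3.3]{MS}. Hence, with
$\eta=1/(n^2m^2+1)$,
\begin{equation}\label{eq:bound}
b_f(p^\nu),\ b_{f\times g}(p^\nu)\ \ll\ p^{\nu/2-\eta}.
\end{equation}

Second, if $p\nmid q_f$, the Langlands parameter of $f$ at $p$ is a sum of
unramified characters. That of $f\times g$ is then the corresponding sum of
unramified twists of the parameter of $g$. So, whether or not $g$ ramifies
at~$p$,
\begin{equation}\label{eq:product}
b_{f\times g}(p^\nu)\ =\ \sum_{i,j}\big(\alpha_{f,i}(p)\alpha_{g,j}(p)\big)^\nu
\ =\ b_f(p^\nu)\,b_g(p^\nu)\qquad(p\nmid q_f).
\end{equation}

\begin{rek}[Constants and zeros]\label{rek:zeros}
The explicit formula \cite[Proposition 2.1]{RS} is needed only to interpret the
constants. For real $\phi$, together with condition~(2), it shows that the
average defining $D_{1,\f}(\phi)$ equals
$\hphi(0)-2\,\mathrm{Re}\sum_{\nu\ge1}P_\nu(\phi)+o(1)$. Thus an NT-good family
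has
\[
D_{1,\f}(\phi)\ =\ \hphi(0)-\tfrac12c_\f\,\phi(0)+r_\f\,\phi(0).
\]
In $\f\times\g$, each pair with $g\simeq\widetilde f$ adds a polar term
$O(R_{N,M}^{\sigma/2})$. These pairs have proportion
$O(1/\max(|\fn|,|\gm|))$, so the polar terms are negligible for small $\sigma$.
Theorem~\ref{thm:main} therefore gives
$D_{1,\f\times\g}(\phi)=\hphi(0)-\frac12c_\f c_\g\,\phi(0)$ for small support.
The proof in \S\ref{sec:proof} does not use bounded multiplicities, and any power
saving in the above proportion suffices here. This recovers
\cite[Corollary 1.7]{DM2}.
\end{rek}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Preliminaries}\ \\

Fix a smooth real function $\psi$ supported in $[1,2]$ with $\int\psi=1$. For
$x>1$ put
\[
w(p)\ =\ \frac{\log p}{\log x}\ \psi\left(\frac{\log p}{\log x}\right).
\]
This weight is bounded and is supported on $x\le p\le x^2$.

We use the Banach--Steinhaus theorem in the following form
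\cite[Theorem 2.1.8]{Ho}. If distributions $T_j$ on an open interval $U$ satisfy
$T_j(h)\to T(h)$ for every $h\in C_c^\infty(U)$, then $T_j(h_j)\to T(h)$
whenever $h_j\to h$ in $C_c^\infty(U)$.

\begin{lem}\label{lem:read}
Let $\f$ be NT-good, and suppose that $\lambda_N=\log x/\log R_N$ tends to a
limit in $(0,\sigma/4)$. Then
\begin{equation}\label{eq:read}
\sum_p w(p)\frac{A_\f(p)}{\sqrt p}\to-r_\f,\quad\
\sum_p w(p)\frac{A_\f(p^2)}{p}\to c_\f,\quad\
\sum_p w(p)\frac{A_\f(p)}{p}\to0.
\end{equation}
\end{lem}

\begin{proof}
For $\nu\in\{1,2\}$ and $h\in C_c^\infty(0,\sigma/2)$, let
$T_\nu(h)=P_\nu(\phi)$, where $\hphi(u)=h(|u|/\nu)$. Since $\phi(0)=2\nu\int h$,
condition (3) says that $T_1(h)\to-r_\f\int h$ and $T_2(h)\to c_\f\int h$.

Put $h_N(u)=\lambda_N^{-1}\psi(u/\lambda_N)$. The three sums are $T_1(h_N)$,
$T_2(h_N)$ and $T_1(R_N^{-u/2}h_N)$. In $C_c^\infty(0,\sigma/2)$, the functions
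$h_N$ converge to a function of integral $1$. The functions $R_N^{-u/2}h_N$
converge to $0$, because their $j$th derivatives are $O_j(x^{-1/2}\log^jx)$. Now
apply Banach--Steinhaus.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $\f$ be NT-good, with $\log|\fn|\ll\log|\gm|$. Let $\nu\in\{1,2\}$,
$\delta>0$, $\mu\ge0$, and $x=|\gm|^\eps$ with $0<\eps<\delta/(2\mu+2)$. Suppose
that, for $x\le p\le x^2$, we have $\beta(p)\ll1$ and
\[
A_\g(p^\nu)\ =\ \beta(p)+O\big(|\gm|^{-\delta}p^\mu\big)\qquad(p\nmid D_M),
\]
where $\log D_M\ll\log|\gm|$. Then
\[
\sum_p w(p)\frac{A_{\f\times\g}(p^\nu)}{p^{\nu/2}}\ =\
\sum_p w(p)\,\beta(p)\frac{A_\f(p^\nu)}{p^{\nu/2}}+o(1).
\]
\end{lem}

\begin{proof}
For $f\in\fn$ and $x\le p\le x^2$, put
\[
E_f(p)\ =\ p^{-\nu/2}\Bigg(\frac1{|\gm|}\sum_{g\in\gm}b_{f\times g}(p^\nu)
-\beta(p)\,b_f(p^\nu)\Bigg).
\]
By \eqref{eq:bound} we always have $E_f(p)\ll x^{-\eta}$. If $p\nmid q_fD_M$,
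then \eqref{eq:product} and \eqref{eq:bound} give
\[
E_f(p)\ =\ p^{-\nu/2}\,b_f(p^\nu)\big(A_\g(p^\nu)-\beta(p)\big)\ \ll\
|\gm|^{-\delta}x^{2\mu}.
\]
At most $\log(q_fD_M)/\log x$ primes $p\ge x$ divide $q_fD_M$, and this number
is $O(1)$ by condition (2). Hence, uniformly in $f$,
\[
\sum_p w(p)E_f(p)\ \ll\ x^{-\eta}+|\gm|^{-\delta}x^{2\mu+2}\ =\ o(1).
\]
Averaging over $f$ proves the lemma.
\end{proof}

\subsection{Convolving Two Families}\ \\

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, in proving either equality we may assume that $\g$ is the family
with the relevant pointwise estimate. By condition (2), the ratios of
$\log|\gm|$ to $\log R_N$ and to $\log R_{N,M}$ are bounded away from $0$ and
$\infty$. Pass to a subsequence on which both converge; this changes none of the
constants. Let $x=|\gm|^\eps$, with $\eps$ so small that
Lemma~\ref{lem:transfer} applies and Lemma~\ref{lem:read} applies to both $\f$
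and $\f\times\g$.

Taking $\nu=2$ and $\beta(p)=c_\g$, we get
\[
c_{\f\times\g}\ =\ \lim\sum_p w(p)\frac{A_{\f\times\g}(p^2)}{p}
\ =\ c_\g\lim\sum_p w(p)\frac{A_\f(p^2)}{p}\ =\ c_\g\,c_\f.
\]
Taking $\nu=1$ and $\beta(p)=-r_\g/\sqrt p$, we get
\[
r_{\f\times\g}\ =\ -\lim\sum_p w(p)\frac{A_{\f\times\g}(p)}{\sqrt p}
\ =\ r_\g\lim\sum_p w(p)\frac{A_\f(p)}{p}\ =\ 0.\qedhere
\]
\end{proof}

\begin{rek}[Lower order terms]\label{rek:lower}
Other choices of $\beta$ give two variants. If $\f$ satisfies the Ramanujan
bound, we may allow a further error $O(p^{-\kappa})$, $\kappa>0$, in
\eqref{eq:P2} for $\g$, since it contributes
$O(\sum_{p\ge x}p^{-1-\kappa})=o(1)$. Next, suppose that both families satisfy
\eqref{eq:P1} with its main term replaced by $O(p^{-1/2})$. For small $\eps$,
Lemma~\ref{lem:transfer} then gives
$r_{\f\times\g}\ll\sum_{p\ge x}p^{-3/2}+o(1)$, so the rank is again zero. These
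are the estimates available for the elliptic curve families of
\cite[\S7]{DM2}, where the rank is handled by the same convergent sum.
\end{rek}

\section{Convolving Families Under GRH}\label{sec:grh}

In this section we assume GRH and functoriality, and hence the Ramanujan
conjecture. Let $f$ be cuspidal of degree $n\ge2$ with trivial central
character. Write $f\times f=S^{1}f\boxplus S^{-1}f$, where $S^1=\sym^2$ and
$S^{-1}=\wedge^2$. On the line $\mathrm{Re}\,s=1$, the only possible pole of
$L(s,f\times f)$ is a simple one at $s=1$ \cite{JS}. So $f\times f$ has at most
one summand of the form $|\cdot|^{it}$, and such a summand is trivial. Put
$c_f=e$ if it occurs in $S^ef$, and $c_f=0$ if it does not occur.

This constant goes back to \cite{Rub}; see \cite[\S5.3]{DM2}. The first
assertion of the next lemma is in substance contained in \cite[\S1]{SST}.

\begin{lem}\label{lem:grh}
If $\f$ is NT-good, the average of $c_f$ over $\fn$ tends to $c_\f$. Moreover,
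the last two limits in \eqref{eq:read} hold whenever $\log x\gg\log R_N$.
\end{lem}

\begin{proof}
Let $\pi$ be one of $f$ and $S^{\pm1}f$, and let $\kappa_\pi$ be the order of the
pole of $L(s,\pi)$ at $s=1$. Under our assumptions,
\cite[Theorem 5.15]{IK} gives
\[
\sum_{p\le y}b_\pi(p)\log p\ =\ \kappa_\pi y+O\big(y^{1/2}\log^2(yQ_\pi)\big).
\]
Since $Q_{f\times f}\ll Q_f^{2n}$ \cite[Lemma 2.1]{SoTh}, we have
$\log Q_\pi\ll\log x$. By partial summation,
$\sum_p w(p)b_\pi(p)/p=\kappa_\pi+o(1)$. Also
$b_f(p^2)=b_{S^1f}(p)-b_{S^{-1}f}(p)$ for $p\nmid q_f$, and so for all but
$O(1)$ primes $p\ge x$. Thus, uniformly for $f\in\fn$,
\[
\sum_p w(p)\frac{b_f(p^2)}p\ =\ c_f+o(1),\qquad
\sum_p w(p)\frac{b_f(p)}p\ =\ o(1).
\]
Average over $\fn$. Taking $x=R_N^{\sigma/5}$ and comparing with
Lemma~\ref{lem:read} gives the first assertion. The second then follows for
general $x$.
\end{proof}

The lemma also applies to $\f\times\g$. Its non-cuspidal members may be ignored,
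since they have density zero and each contributes $O(1)$ to the last two sums.

\begin{proof}[Proof of Theorem \ref{thm:grh}]
(1) Passing to a subsequence and exchanging the families if necessary, assume
$|\fn|\le|\gm|$. Then $\log R_{N,M}\asymp\log|\gm|$. The proof of
Theorem~\ref{thm:main} goes through, with Lemma~\ref{lem:grh} supplying the two
limits for $\f$.

(2) By Lemma~\ref{lem:grh}, the average of $c_f\in\{0,\pm1\}$ tends to
$c_\f=\pm1$. So $c_f=c_\f$ for all but $o(|\fn|)$ members, and likewise for
$\g$. Suppose that $c_f=c_\f$, $c_g=c_\g$, and $f\times g$ is cuspidal. Linear
algebra gives
\[
S^e(f\times g)\ =\ (S^1f\times S^eg)\boxplus(S^{-1}f\times S^{-e}g)
\qquad(e=\pm1).
\]
The trivial representation occurs in $S^{c_f}f$ and in $S^{c_g}g$, and therefore
in $S^{c_fc_g}(f\times g)$. Thus $c_{f\times g}=c_\f c_\g$ for almost all pairs,
and Lemma~\ref{lem:grh} for $\f\times\g$ completes the proof.
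\end{proof}

\section{Convolving Families Of Twisted Modular Forms}\label{sec:example}

To prove Theorem~\ref{thm:example} we twist two self-dual families by conjugate
characters. Each family becomes unitary, while their convolution is unchanged.
We work on $\GL_4$ so that the central characters remain trivial. No conjecture
is assumed in this section.

Let $\cH_k$ be the set of normalized cuspidal Hecke eigenforms of level $1$ and
large even weight $k$, so that $|\cH_k|\asymp k$. Write $\lambda_h(j)$ for the
Hecke eigenvalues of $h\in\cH_k$ in the unitary normalization. Then
$b_h(p)=\lambda_h(p)$ and $b_h(p^2)=\lambda_h(p^2)-1$. We use the following
results.
\begin{enumerate}
\item[(a)] The Satake parameters $\alpha_h(p)^{\pm1}$ have modulus $1$
\cite{De}.
\item[(b)] For an absolute constant $B$ (see \cite[Proposition 2.13]{ILS}),
\[
\frac1{|\cH_k|}\sum_{h\in\cH_k}\lambda_h(j)\ =\
\frac{\mathbf 1_{j\text{ is a square}}}{\sqrt j}+O\big(j^Bk^{-1/3}\big).
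\]
\item[(c)] The values $\lambda_h(p)^2$ at all but finitely many primes determine
$h$ up to a character twist \cite[\S4.1]{Ram}. In level $1$ they therefore
determine $h$.
\item[(d)] Let $h_i\in\cH_{k_i}$ for $i$ in a finite set $I$, and suppose that the
subset sums of the numbers $k_i-1$ are distinct. By a theorem of Dieulefait
\cite{Di}, the tensor product of the $\ell$-adic representations $\rho_{h_i}$
comes from a self-dual cuspidal representation $\Pi_I$ of
$\GL_{2^{|I|}}(\AQ)$. By local--global compatibility
\cite[Theorem 2.1.1]{BLGGT}, $\Pi_I$ is unramified at all primes, its Satake
parameters are $\prod_i\alpha_{h_i}(p)^{\pm1}$, and its gamma factors are
$\Gamma_{\mathbb C}\big(s+\frac12|\sum_i\pm(k_i-1)|\big)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $(k_1,k_2,k_3,k_4)=(k,2k,4k,8k)$. Each $k_i-1$ exceeds the sum of the
earlier ones, so (d) applies. Let $\chi$ be a character of order $4$ modulo $5$.
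With $h_i$ ranging over $\cH_{k_i}$, put
\[
\f_k=\{\Pi_{\{1,2\}}\otimes\chi\},\qquad
\g_k=\{\Pi_{\{3,4\}}\otimes\overline\chi\},\qquad\text{so that}\qquad
\f_k\times\g_k=\{\Pi_{\{1,2,3,4\}}\}.
\]
All three families have the form $\mathcal L_k=\{\Pi_I\otimes\omega\}$, with
$|I|\in\{2,4\}$ and $\omega\in\{\chi,\overline\chi,1\}$. Their members are
cuspidal. The central characters are trivial, because the Satake parameters of
$\Pi_I$ have product $1$ and $\omega^4=1$. We check the four conditions of
Definition~\ref{def:good}.

\emph{Cardinality.} We have $|\mathcal L_k|\asymp k^{|I|}$. A member of
$\mathcal L_k$ determines $V=\bigotimes_{i\in I}\rho_{h_i}$ up to
semisimplification. The representation $\mathrm{End}(V)$ has dimension at most
$256$, so its semisimplification has $O(1)$ subrepresentations up to
isomorphism. Among them is the semisimplification of
$\mathrm{End}(\rho_{h_i})$, whose trace at $p\ne\ell$ is $\lambda_{h_i}(p)^2$.
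By (c) there are $O(1)$ choices for each $h_i$, so the multiplicities are
bounded.

\emph{Conductors.} The arithmetic conductors are bounded, and every sum
$|\sum_{i\in I}\pm(k_i-1)|$ lies between $k-4$ and $15k$. So the analytic
conductors are $\asymp R_k:=k^{2^{|I|}}$.

\emph{Primes and squares of primes.} The $h_i$ vary independently and $|I|$ is
even. Hence (a) and (b) give
\begin{align*}
A_{\mathcal L}(p)\ &\ll\ p^Bk^{-1/3},\\
A_{\mathcal L}(p^2)\ &=\ \omega(p)^2+O\big(p^{-1}+p^{2B}k^{-1/3}\big).
\end{align*}
For small $\sigma$ it follows that $P_1(\phi)\to0$ and
\[
P_2(\phi)\ =\ \sum_p\frac{\omega(p)^2}{p}\,\frac{\log p}{\log R_k}\,
\hphi\left(2\frac{\log p}{\log R_k}\right)+o(1).
\]
By the Prime Number Theorem for progressions modulo $5$, this tends to
$\frac14\phi(0)$ if $\omega=1$. It tends to $0$ if $\omega$ is $\chi$ or
$\overline\chi$, since then $\omega^2$ is the quadratic character modulo~$5$.

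\emph{Error terms.} By (a), $\sum_{\nu\ge3}P_\nu(\phi)\ll1/\log R_k$.

Thus the three families are NT-good, with $c_\f=c_\g=0$ and $c_{\f\times\g}=1$.
\end{proof}

\begin{thebibliography}{MMRTW}

\bibitem[BLGGT]{BLGGT}
T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy
and change of weight}, Ann. of Math. (2) \textbf{179} (2014), 501--609.

\bibitem[De]{De}
P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43}
(1974), 273--307.

\bibitem[Di]{Di}
L. V. Dieulefait, \emph{Automorphy of $m$-fold tensor products of $\GL(2)$},
Rev. Mat. Iberoam. \textbf{36} (2020), no.~2, 407--434.

\bibitem[DM1]{DM1}
E. Due\~nez and S. J. Miller, \emph{The low lying zeros of a $\GL(4)$ and a
$\GL(6)$ family of $L$-functions}, Compos. Math. \textbf{142} (2006), no.~6,
1403--1425.

\bibitem[DM2]{DM2}
E. Due\~nez and S. J. Miller, \emph{The effect of convolving families of
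$L$-functions on the underlying group symmetries}, Proc. London Math. Soc. (3)
\textbf{99} (2009), 787--820. Numbering follows arXiv:math/0607688.

\bibitem[H\"o]{Ho}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
2nd edition, Springer, Berlin, 1990.

\bibitem[IK]{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium
Publications \textbf{53}, AMS, Providence, 2004.

\bibitem[ILS]{ILS}
H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of
$L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[JS]{JS}
H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of
automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem[KaSa]{KaSa}
N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer.
Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[MMRTW]{MMRTW}
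B. Mackall, S. J. Miller, C. Rapti, C. Turnage-Butterbaugh and K. Winsor,
\emph{Some results in the theory of low-lying zeros}, in \emph{Families of
Automorphic Forms and the Trace Formula}, Simons Symposia, Springer, 2016;
arXiv:1602.00972.

\bibitem[Mon]{Mon}
H. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc.
Sympos. Pure Math. \textbf{24}, AMS, Providence, 1973, 181--193.

\bibitem[MS]{MS}
W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the
Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. \textbf{14} (2004),
58--93.

\bibitem[Ram]{Ram}
D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and
multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000),
45--111.

\bibitem[Rub]{Rub}
M. Rubinstein, \emph{Low-lying zeros of $L$-functions and random matrix theory},
Duke Math. J. \textbf{109} (2001), 147--181.

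\bibitem[RS]{RS}
Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random
matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem[SST]{SST}
P. Sarnak, S. W. Shin and N. Templier, \emph{Families of $L$-functions and their
symmetry}, in \emph{Families of Automorphic Forms and the Trace Formula}, Simons
Symposia, Springer, 2016; arXiv:1401.5507.

\bibitem[ShTe]{ShTe}
S. W. Shin and N. Templier, \emph{Sato--Tate theorem for families and low-lying
zeros of automorphic $L$-functions}, Invent. Math. \textbf{203} (2016), 1--177.

\bibitem[SoTh]{SoTh}
K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan
hypothesis} (with an appendix by F. Brumley), Duke Math. J. \textbf{168} (2019),
1231--1268.

\end{thebibliography}

\end{document}
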